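\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide,hyperref,amsmath,amssymb,enumitem}
\usepackage{tikz}
\tikzset{vertexc/.style={circle,draw,fill=white,inner sep=1pt,minimum size=13pt,font=\tiny}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\lcr}{\overline{\operatorname{cr}}}
\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\cone}{\operatorname{cone}}

\title{A Sharp Quantitative Kuratowski Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph with exactly $k$ subgraphs that are subdivisions of $K_5$ or $K_{3,3}$ can be drawn with at most $k$ crossings, and with straight edges if the graph is simple. This is best possible for every $k$. It improves the bound $\binom{3k+7}{2}$ of Czabarka, Helm and T\'oth, and answers both of their questions.
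\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and loopless, and a graph without parallel edges is called \emph{simple}. The \emph{crossing number} $\Cr(G)$ is the least number of edge crossings in a drawing of $G$ in the plane. For a simple graph, the \emph{rectilinear crossing number} $\lcr(G)$ is the same minimum taken over the drawings whose edges are line segments. Thus $\Cr(G)\le\lcr(G)$. The two numbers vanish together by the theorem of F\'ary \cite{fary} and Wagner \cite{wagner}, but Bienstock and Dean \cite{bienstock} showed that $\lcr$ is unbounded on the graphs of crossing number $4$.

Following Czabarka, Helm and T\'oth \cite{cht}, we call a subdivision of $K_5$ or $K_{3,3}$ \emph{cross-inducing}. Kuratowski's theorem \cite{kuratowski} says that a graph with no cross-inducing subgraph needs no crossing. To make this quantitative, they defined $f(k)$ as the supremum of $\Cr(G)$ over the graphs with exactly $k$ cross-inducing subgraphs, which may overlap. They defined $\bar f(k)$ in the same way for $\lcr$ and simple graphs. Disjoint copies of $K_5$ show that both functions are at least $k$. They proved that
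\[
f(k)\le\binom{3k+7}{2}
\]
for all $k$, and that $f(k)=\bar f(k)=k$ for $k\le2$. As far as we know, these are the best bounds to date. They asked whether $f(k)=k$ always holds \cite[Problem~1]{cht}, and whether $\bar f(k)$ is finite for $k\ge3$ \cite[Problem~2]{cht}.

Our main result determines both functions.

\begin{theorem}\label{th:main}
Let $G$ be a graph with exactly $k$ cross-inducing subgraphs. Then $\Cr(G)\le k$, and if $G$ is simple, then $\lcr(G)\le k$. Consequently, $f(k)=\bar f(k)=k$ for every $k\ge0$.
\end{theorem}

In a $3$-connected graph the subdivisions of $K_5$ need not be counted.

\begin{theorem}\label{th:three}
If $G\ne K_5$ is a simple $3$-connected graph, then $\lcr(G)$ is at most the number of subdivisions of $K_{3,3}$ in $G$.
\end{theorem}

The graph $K_{3,n}$ has $\binom n3$ cross-inducing subgraphs and crossing number of order $n^2$. This suggests the following question.

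\begin{problem}
Is $\Cr(G)=O(k^{2/3})$ for the simple $3$-connected graphs $G$ with $k$ cross-inducing subgraphs?
\end{problem}

One would like to prove Theorem~\ref{th:main} by deleting an edge $e$, drawing the rest, and charging the crossings of $e$ to the cross-inducing subgraphs that contain $e$. This cannot work for every edge: \v{S}ir\'a\v{n} \cite{siran} found a graph whose crossing number drops on deleting an edge that lies in no cross-inducing subgraph (see also \cite{curious}). We show that it works for a suitable edge $uv$ of a nearly $4$-connected graph, if we use drawings in which essentially every vertex lies inside the convex hull of its neighbors. In such a drawing the segment $uv$ crosses at most as many edges as there are independent cycles in $G-u-v$, and at least that many subdivisions of $K_{3,3}$ pass through $uv$. Small cuts and vertices of degree $3$ are removed by contraction.

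Several ingredients come from earlier work. Drawings with this convexity property were studied by Tutte \cite{tutte}, and for non-planar graphs by Linial, Lov\'asz and Wigderson \cite{llw}. The idea of gaining a cross-inducing subgraph from each ear attached to a fixed one is taken from \cite{cht}, as is the notion of a cooperative pair. We undo contractions as in a standard proof of the F\'ary--Wagner theorem.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and states the stronger, weighted result that we prove by induction. Section~\ref{sec:paths} describes the effect of adding a path to a subdivided $K_{3,3}$, and Section~\ref{sec:count} uses this to count subdivisions through an edge. Section~\ref{sec:layouts} contains the geometric steps, and Section~\ref{sec:structure} shows that a minimal counterexample is nearly $4$-connected. The proofs are completed in Section~\ref{sec:mainproof}.

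\section{Preliminaries}\label{sec:prelim}

From now on graphs are simple unless we say otherwise. For a vertex set $Z$, we write $N(Z)$ for the set of its \emph{neighbors}, that is, the vertices outside $Z$ that are adjacent to a vertex of $Z$. We call $Z$ \emph{connected} if $G[Z]$ is connected. We write $Z+a$ and $Z-a$ for $Z\cup\{a\}$ and $Z\setminus\{a\}$. A \emph{$j$-cut} is a set of $j$ vertices whose deletion disconnects the graph. For a connected graph or multigraph $H$, let $\mu(H)=|E(H)|-|V(H)|+1$ be the dimension of its cycle space.

Besides Menger's theorem, we use four classical results.
\begin{enumerate}[label={\upshape (F\arabic*)}]
\item\label{f:hall} A $3$-connected non-planar graph other than $K_5$ contains a subdivided $K_{3,3}$ \cite{hall}.
\item\label{f:whitney} A $3$-connected planar graph has a unique embedding in the sphere, up to homeomorphism \cite{whitney}.
\item\label{f:tutte} A $3$-connected planar graph with a facial triangle has a crossing-free straight line drawing in which that triangle is the outer boundary and every other vertex is the barycenter of its neighbors \cite{tutte}.
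\item\label{f:perfect} Suppose that there are $j$ disjoint paths from a vertex set $U$ to a vertex set $Q$. Then for any system of fewer disjoint $U$-$Q$ paths, there is a system of $j$ disjoint $U$-$Q$ paths whose ends in $Q$ include those of the given system. The same holds for \emph{fans}, that is, systems of paths from a vertex $v\notin Q$ to $Q$ that share only $v$ \cite{perfect}.
\end{enumerate}
Here a $U$-$Q$ path meets $U$ only in its first vertex and $Q$ only in its last vertex.

\begin{definition}
A \emph{weighted graph} has a positive integer $w(e)$ on each edge $e$. The weight of a subgraph $K$ is $w(K)=\prod_{e\in E(K)}w(e)$. We denote by $k(G)$ the total weight of the cross-inducing subgraphs of $G$, and by $\kappa(G)$ the total weight of those that are subdivisions of $K_{3,3}$. The \emph{cost} of a drawing is the sum of $w(e)w(f)$ over the crossing pairs $\{e,f\}$.
\end{definition}

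Thus $k(G)$ and $\kappa(G)$ count subgraphs of the multigraph $G^w$ that has $w(e)$ copies of each edge $e$. For a connected set $Z$, the graph $G/Z$ is obtained by contracting $Z$ to a vertex and merging parallel edges, whose weights are added. We write $G/uv$ for $G/\{u,v\}$. A subgraph $K$ of $G$ is \emph{$Z$-thin} if $K\cap G[Z]$ is empty or a tree, and at most three edges of $K$ have exactly one end in $Z$.

\begin{lemma}\label{lm:lift}
If $Z$ is connected, then the $Z$-thin subdivisions of $K_{3,3}$ in $G$ have total weight at least $\kappa(G/Z)$.
\end{lemma}

\begin{proof}
A subdivided $K_{3,3}$ in $(G/Z)^w$ has at most three edges at the contracted vertex. Regard its edges as edges of $G^w$, and join their ends in $Z$ by a minimal tree in $G^w[Z]$. This \emph{lift} is a $Z$-thin subdivided $K_{3,3}$, and it determines the subgraph we started from.
\end{proof}

The induction runs over the following objects. The first type is a $3$-connected graph with a root edge. The second is one side of a $3$-cut, with a single vertex standing for the other side.

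\begin{definition}
A \emph{patch} is a weighted graph $G$ with a nonempty connected set $Y$ and a distinguished vertex $s$ of $S=N(Y)$, such that every nonempty proper subset of $Y$ has at least three neighbors, and one of the following holds:
\begin{itemize}
\item \emph{type $2$:} $V(G)=Y\cup S$, $S=\{s,t\}$, and $st$ is an edge;
\item \emph{type $3$:} $S$ is an independent set of size $3$, there is exactly one vertex $z$ outside $Y\cup S$, and $N(z)=S$.
\end{itemize}
The vertices of $Y$ are \emph{free}, all others are \emph{fixed}, and those of $S$ are \emph{terminals}.
\end{definition}

A graph with an edge $st$ is a patch of type $2$ exactly when it is a triangle or is $3$-connected. In a patch of type $3$, every nonempty subset of $Y$ has at least three neighbors.

Let $Z\subseteq Y$ be connected with $|N(Z)|=3$. We denote by $G_Z$ the patch of type $3$ with free set $Z$ that consists of the edges of $G$ with an end in $Z$, and a new vertex joined to $N(Z)$ by edges of weight $1$. Its distinguished terminal will be chosen as needed.

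\begin{lemma}\label{lm:patch}
Let $G$ be a patch.
\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{p:full} If $Z\subseteq Y$ and $|N(Z)|=3$, then every component of $G-N(Z)$ is adjacent to all three vertices of $N(Z)$.
\item\label{p:conn} If $G$ has type $3$ and every terminal has at least two free neighbors, then $G$ is $3$-connected.
\item\label{p:contract} If $uv$ is an edge with free ends and $G/uv$ is not a patch, then some $Z\subseteq Y$ has exactly three neighbors, two of which are $u$ and $v$.
\item\label{p:sum} If $Z\subseteq Y$ is connected, $|N(Z)|=3$ and $Z\cup N(Z)\ne V(G)$, then $\kappa(G/Z)+\kappa(G_Z)\le\kappa(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{p:full}: For type $2$ this follows from $3$-connectivity. For type $3$ it is clear for the components contained in $Y$. The only other component is the one containing $z$; call it $O$. The set $V(G)\setminus(O\cup N(O))$ contains $Z$, is contained in $Y$, and has all its neighbors in $N(O)$. Hence $|N(O)|\ge3$.

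\ref{p:conn}: Suppose that $|C|\le2$ and $G-C$ is disconnected. Every component contains a fixed vertex, so $z\in C$ and some component contains exactly one terminal $a$. The set of free vertices of this component has all its neighbors in $(C-z)+a$, so it is empty. Then $a$ has at most one free neighbor.

\ref{p:contract}: Take a nonempty proper set $Z$ of free vertices of $G/uv$ with at most two neighbors. It avoids the contracted vertex, since otherwise its preimage would have the same neighbors in $G$. As $Z$ has at least three neighbors in $G$, the claim follows.

\ref{p:sum}: Let $O\ne Z$ be a component of $G-N(Z)$. By \ref{p:full}, $G_Z^w$ is a subgraph of $(G/O)^w$. So its subdivisions of $K_{3,3}$ lift injectively to $G^w$, and lifting does not change the edges with an end in $Z$. Since $G_Z-Z$ is a tree, a $Z$-thin subgraph of $G_Z$ has at most two independent cycles, while $\mu(K_{3,3})=4$. Hence none of these lifts is $Z$-thin, and Lemma~\ref{lm:lift} finishes the proof.
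\end{proof}

We draw patches with their terminals at infinity.

\begin{definition}
A \emph{layout} assigns a point of the plane to each free vertex and a vector $\vec a$ to each terminal $a$. The \emph{direction} from a free vertex $y$ to a free vertex $x$ is $x-y$, and the direction from $y$ to a terminal $a$ is $\vec a$. We require general position: for each free $y$, the directions to the other free vertices and to the terminals are nonzero and pairwise non-parallel. An edge with two free ends is drawn as a segment, and an edge from a free vertex $y$ to a terminal $a$ as the ray from $y$ in direction $\vec a$. Edges with two fixed ends are not drawn.

A free vertex is \emph{surrounded} if the directions to its neighbors positively span the plane. A free vertex $r$ is a \emph{corner} if it is adjacent to $s$, and the directions from $r$ to all other free vertices and to all terminals other than $s$ point to the same side of the line containing the ray $rs$. A layout is \emph{taut} if every free vertex is surrounded or is a corner.
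\end{definition}

We use the same words for graphs obtained from a patch by contracting sets of free vertices, whether or not they are patches. In a layout, edges with a common end do not cross. Tautness and the set of crossing pairs are unchanged by small perturbations, so new points can always be chosen in general position, and we do this without further mention.

Pairwise non-parallel vectors $(\vec a)_{a\in S}$ are \emph{admissible} if they positively span the plane, or if those other than $\vec s$ lie on the same side of the line spanned by $\vec s$. In the first case a layout has no corner. We can now state the result that is proved by induction.

\begin{theorem}\label{th:patch}
For every patch $G\ne K_5$ and every admissible choice of terminal vectors, $G$ has a taut layout of cost at most $\kappa(G)$.
\end{theorem}

Layouts of type $2$ are ordinary drawings in disguise. Take a triangle with vertices $s,t,q$, and map the point with barycentric coordinates $(\alpha:\beta:\gamma)$, $\gamma>0$, to $(\alpha\vec s+\beta\vec t\,)/\gamma$. This projective map takes the triangle without its side $st$ onto the cone spanned by $\vec s$ and $\vec t$. It takes segments to segments, except that those ending at $s$ or $t$ become rays in direction $\vec s$ or $\vec t$. Any layout can be translated into the interior of the cone, so we obtain the following.

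\begin{lemma}\label{lm:proj}
Let $G$ be a patch of type $2$.
\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{pr:todrawing} A layout of $G$ gives a straight line drawing of the same cost in which the free vertices are in the interior of a triangle with side $st$.
\item\label{pr:tolayout} Suppose that $r$ is a free neighbor of $s$, and that in a straight line drawing of $G$ every vertex other than $r,s,t$ is in the interior of the convex hull of its neighbors. Then $G$ has a taut layout of the same cost, for any admissible terminal vectors.
\end{enumerate}
\end{lemma}

\section{Adding a path to a subdivided $K_{3,3}$}\label{sec:paths}

Let $X$ be a subdivided $K_{3,3}$. As in \cite{cht}, its vertices of degree $3$ are \emph{main}, two main vertices of the same class are \emph{cooperative}, and the nine paths that replace the edges of $K_{3,3}$ are \emph{edge-paths}. We denote the classes by $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and the edge-paths by $[a_ib_j]$. The \emph{claw} of $a_i$ is the vertex set of the component of $X-\{b_1,b_2,b_3\}$ containing $a_i$, and the claw of $b_j$ is defined symmetrically. The four edge-paths disjoint from a given one form the cycle \emph{opposite} to it. An \emph{$X$-path} is a path of positive length with both ends in $X$ and no edge or internal vertex in $X$.

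The next lemma makes explicit a rerouting used in \cite[Section~3]{cht}.

\begin{lemma}\label{lm:shift}
Let $P$ be an $X$-path from an internal vertex $x$ of $[a_1b_1]$ to a vertex $y$ in the claw of $b_2$. Deleting from $X\cup P$ the edges and internal vertices of a suitable subpath of $[a_1b_2]$ leaves a subdivided $K_{3,3}$ in which $\{x,a_2,a_3\}$ is a class and $b_1,b_3$ are main. The part of $[a_1b_1]$ between $x$ and $b_1$ is one of its edge-paths, and has the same opposite cycle as $[a_1b_1]$ has in $X$. The claw of $b_1$ becomes smaller.
\end{lemma}

\begin{proof}
If $y$ is on $[a_1b_2]$, delete the part between $a_1$ and $y$; the second class is $\{b_1,b_2,b_3\}$. Otherwise delete all of $[a_1b_2]$; the second class is $\{b_1,y,b_3\}$.
\end{proof}

Every vertex of $X$ outside $[a_1b_1]$ is in the claw of one of $a_2,a_3,b_2,b_3$. Up to symmetry, the lemma therefore applies to every $X$-path from an internal vertex of an edge-path to a vertex outside that edge-path. Statements like \ref{s:main} below are known (see \cite{asano,truemper}); we include the short proof.

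\begin{lemma}\label{lm:paths}
Let $X$ be a subdivided $K_{3,3}$ in a $3$-connected graph $G$.
\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{s:ear} If the ends of an $X$-path $P$ are not cooperative, then some subdivided $K_{3,3}$ in $X\cup P$ contains $P$. If a single edge $e$ is an edge-path of $X$ and $P$ avoids its ends, then this subdivision can be chosen to contain $e$.
\item\label{s:short} Every edge-path $R$ of $X$ contains an edge that is by itself an edge-path of some subdivided $K_{3,3}$ in $G$, with the same opposite cycle as $R$.
\item\label{s:main} Every vertex of $G$ is a main vertex of some subdivided $K_{3,3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{s:ear}: If the ends of $P$ are on a common edge-path, reroute that edge-path along $P$. Otherwise one of them is not main, and Lemma~\ref{lm:shift} applies. In its notation, $e$ is lost only if $e=a_1b_2$. Then $y\ne b_2$, so $y$ is internal to, say, $[a_2b_2]$. Now $y$ is in the claw of $a_2$, and the lemma with the classes exchanged deletes a part of $[a_2b_1]$ instead.

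\ref{s:short}: If $R$ has internal vertices, then some $X$-path joins one of them to a vertex outside $R$, because the ends of $R$ do not form a cut. Lemma~\ref{lm:shift} replaces $R$ by a proper subpath with the same opposite cycle. Repeat this.

\ref{s:main}: If $v\notin V(X)$, take a fan of three paths from $v$ to $X$. If its ends form a class, it can replace a claw of the other class, and we are done. Otherwise two of its ends are not cooperative, and \ref{s:ear} gives a subdivided $K_{3,3}$ through $v$. So we may assume that $v$ is internal to $[a_1b_1]$. By \ref{f:perfect} there is a fan of three paths from $v$ to the set of vertices of $X$ that are not internal to $[a_1b_1]$, with $a_1$ and $b_1$ among its ends. Replace $[a_1b_1]$ by these two paths, and apply Lemma~\ref{lm:shift} to the third.
\end{proof}

\section{Counting subdivisions through an edge}\label{sec:count}

Weights play no role in this section.

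\begin{definition}
A graph is \emph{nearly $4$-connected} if it is $3$-connected, and each of its $3$-cuts spans at most one edge and leaves exactly two components, one of which is a single vertex.

An edge $e=uv$ of a $3$-connected graph $G$ is \emph{rich} if it lies in at least $\mu(G-u-v)$ subdivisions of $K_{3,3}$, and every edge on a cycle of $G-u-v$ lies in a subdivided $K_{3,3}$ together with $e$.
\end{definition}

\begin{lemma}\label{lm:rich}
Let $X$ be a subdivided $K_{3,3}$ in a nearly $4$-connected graph $G$, and suppose that $[a_1b_1]$ is a single edge $e$. If the cycle $D$ opposite to $e$ has length at least $5$ or has no chord in $G$, then $e$ is rich.
\end{lemma}

\begin{proof}
Since $G$ is nearly $4$-connected and $X$ has at least six vertices,
\begin{equation}\label{eq:single}
\text{a nonempty set disjoint from $X$ with at most three neighbors is a single vertex.}
\end{equation}
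Let $H=G-a_1-b_1$ and $X_0=X-a_1-b_1$. The graph $X_0$ is connected and $D$ is its only cycle. We divide the remaining edges of $H$ into \emph{pieces}. A piece is either a single edge with both ends in $X_0$, or it consists of a component of $H-V(X_0)$, its \emph{interior}, and the edges joining this component to $X_0$. The vertices of a piece that lie in $X_0$ are its \emph{attachments}. For a piece $M$, let $m(M)$ be the number of its edges minus the number of its interior vertices. Then
\[
\mu(H)=1+\sum_M m(M).
\]
The subdivision $X$ accounts for the term $1$ and contains all edges of $X_0$. The edges $a_2a_3$ and $b_2b_3$, if present, are pieces with $m=1$, and we call them \emph{special}.

\smallskip
\emph{Pieces that are not special.} For such a piece $M$ we find at least $m(M)$ subdivisions of $K_{3,3}$ that contain $e$ and an edge of $M$, but no edge of another piece. Together they will contain every edge of $M$ that is on a cycle of $H$. If $M$ has only one attachment, then by \eqref{eq:single} it is a pendant edge of $H$, and there is nothing to prove.

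Otherwise split the attachments into two nonempty sets. Unless the set of attachments is $\{a_2,a_3\}$ or $\{b_2,b_3\}$, we do this without separating a cooperative pair. Identify the two sets to vertices $p$ and $q$, and add a new edge $pq$. The resulting multigraph $M^*$ has $\mu(M^*)=m(M)$. Neither $p$ nor $q$ is a cut vertex of $M^*$. By \eqref{eq:single}, an interior vertex can separate only a single vertex from $p$ and $q$. So all cycles of $M^*$ lie in the block containing $pq$. By Menger's theorem, a cycle of this block that avoids the edge $pq$ is the symmetric difference of two cycles through $pq$. Hence there are at least $m(M)$ cycles through $pq$, and they cover every edge that is on a cycle of $M^*$. In particular they cover every edge of $M$ that is on a cycle of $H$. These cycles correspond to $X$-paths in $M$ between the two sets of attachments.

If no cooperative pair was separated, Lemma~\ref{lm:paths}\ref{s:ear} turns these paths into distinct subdivisions containing $e$. Otherwise, by symmetry, the attachments are $b_2$ and $b_3$, and the interior of $M$ is nonempty. If the interior is adjacent to $b_1$, join $b_1$ through the interior to an internal vertex of each of our paths. Each time we obtain a tree that can replace the three edge-paths at $a_2$, and different paths give different trees. If the interior is not adjacent to $b_1$, then by \eqref{eq:single} it is a single vertex $y$ with neighbors $a_1,b_2,b_3$. In this case we replace $[a_1b_j]$ by $a_1yb_j$, once for $j=2$ and once for $j=3$.

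\smallskip
\emph{Special pieces.} Suppose that $g=b_2b_3$ is an edge. It is a chord of $D$, so $D$ has length at least $5$. We may assume that the set $U$ of internal vertices of the $b_2$-$b_3$ arc of $D$ through $a_2$ has at least two elements. Let $Q$ consist of $b_1$ and the claws of $a_1$ and $a_3$.

There are two disjoint $U$-$Q$ paths in $G-b_2-b_3$. Indeed, otherwise a $3$-cut $\{b_2,b_3,x\}$ separates $U-x$ from $Q-x$. Since $|Q-x|\ge2$, the set $U-x$ is a single vertex, so $x\in U$ and $|U|=2$. Then $x$ is adjacent to $b_2$ or $b_3$, and the cut spans two edges, a contradiction.

As $[a_2b_1]$ is a $U$-$Q$ path, \ref{f:perfect} gives disjoint $U$-$Q$ paths $P_1,P_2$ in $G-b_2-b_3$, starting at $x_1,x_2\in U$, such that $P_1$ ends at $b_1$. Then $P_2$ ends in the claw of $a_i$, where $\{i,j\}=\{1,3\}$. Replacing $[a_2b_1]$ by $P_1$ makes $x_1$ a main vertex in place of $a_2$. We may assume that $x_2$ lies between $x_1$ and $b_2$. Apply Lemma~\ref{lm:shift} to $P_2$. It deletes a part of $[a_ib_2]$ and gives a subdivision $X'$ with class $\{b_1,x_2,b_3\}$, in which $b_2$ is internal to the edge-path from $x_2$ to $a_j$. Now apply Lemma~\ref{lm:shift} to the $X'$-path $g$. It deletes $[a_jb_3]$ and gives a subdivision $K\subseteq X'\cup g$ that contains $g$. Both $X'$ and $K$ contain $e$.

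If $g'=a_2a_3$ is an edge, we get in the same way a subdivision $K'$ containing $e$ and $g'$. If both special pieces exist and $K=K'$, then $g'$ lies in $X'$, and we use $K$ and $X'$ instead; they differ because $X'$ does not contain $g$. So we have as many subdivisions as special pieces, and they cover the special pieces. Each contains a special piece, so none was counted before.
\end{proof}

\begin{lemma}\label{lm:long}
A nearly $4$-connected non-planar graph $G$ with at least seven vertices contains a subdivided $K_{3,3}$ with an edge-path of length at least $2$.
\end{lemma}

\begin{proof}
Suppose not. By \ref{f:hall}, $G$ contains a subdivided $K_{3,3}$, say $X$, and it has only six vertices. Take a fan of three paths to $X$ from a vertex $a_4$ outside $X$. If two of its ends were adjacent in $X$, we could replace an edge of $X$ by a longer path. So its ends form a class, say $T=\{b_1,b_2,b_3\}$, and its paths are single edges, since the fan can replace a claw. As $G-T$ has at most two components, it contains a path joining two of $a_1,\dots,a_4$ and avoiding the other two. Say it joins $a_1$ to $a_4$. This path followed by $a_4b_1$ can replace the edge $a_1b_1$, a contradiction.
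\end{proof}

\section{Building taut layouts}\label{sec:layouts}

Throughout this section $G$ is a patch, and the terminal vectors stay fixed.

\begin{lemma}\label{lm:insert}
Let $Z\subseteq Y$ be connected with $|N(Z)|=3$. Suppose that $G/Z$ has a taut layout of cost $c$, and that Theorem~\ref{th:patch} holds for $G_Z$ with each choice of distinguished terminal. Then $G$ has a taut layout of cost at most $c+\kappa(G_Z)$.
\end{lemma}

\begin{proof}
Let $y$ be the contracted vertex. Use the directions from $y$ to its three neighbors as terminal vectors for $G_Z$. If $y$ is a corner, take $s$ as the distinguished terminal. These vectors are admissible, so $G_Z$ has a taut layout of cost at most $\kappa(G_Z)$. Replace $y$ by a copy of the free vertices of this layout, scaled by a small $\varepsilon>0$.

As $\varepsilon\to0$, the direction of an edge from $Z$ to $a\in N(Z)$ tends to the direction from $y$ to $a$. So for small $\varepsilon$, two edges with an end in $Z$ cross exactly when they do in the layout of $G_Z$. An edge with no end in $Z$ crosses no edge inside $Z$, and it crosses an edge from $Z$ to $a$ exactly when it crossed $ya$. Hence the two costs add up.

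Surrounded vertices of either layout stay surrounded, and a corner of $G/Z$ other than $y$ stays a corner. If the layout of $G_Z$ has a corner $r$, then $y$ was a corner. The side of $rs$ containing $Z-r$ is the side to which the other two terminal vectors point, and this is also the side of $ys$ containing the rest of the layout. So $r$ is a corner of the new layout.
\end{proof}

\begin{lemma}\label{lm:slide}
In a taut layout, let $a$ be a terminal with at least two free neighbors. Suppose that $a\ne s$ or that there is no corner. Then $a$ can be made a free vertex, joined to a new terminal with vector $\vec a$, so that the layout stays taut and the crossing pairs do not change.
\end{lemma}

\begin{proof}
Let $m$ be the midpoint of two free neighbors of $a$, and put $a$ at $m+\lambda\vec a$ for a large $\lambda$. These two neighbors and the new ray surround $a$. The old edges at $a$ tend to the old rays as $\lambda\to\infty$, and for large $\lambda$ the new ray crosses nothing. If there is a corner, then $a$ is on the required side of its ray.
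\end{proof}

In the next lemma we identify the neighbors of a vertex $y$ with the directions from $y$ to them. If a set $B$ of directions lies in an open half-plane, $\cone(B)$ is the closed convex cone that it spans. We say that $a$ is \emph{between} $d$ and $b$ if it is in the interior of $\cone(\{d,b\})$.

\begin{lemma}\label{lm:split}
Let $uv$ be an edge with free ends, $A=N(u)-v$ and $B=N(v)-u$. Take a taut layout of $G/uv$ with contracted vertex $y$. Suppose that $B$ lies in an open half-plane, and that $s\in A$ if $y$ is a corner. Then there is a vector $d$ in the interior of $\cone(B)$ such that putting $u$ at $y$ and $v$ at $y+\varepsilon d$ gives a taut layout of $G$ for small $\varepsilon>0$. If $y$ is a corner, any generic $d$ in $\cone(B)$ will do.

The cost increases only by the contribution of the \emph{new} crossings, which are of the form $\{ua,vb\}$ with $a\in A$, $b\in B$, and $a$ between $d$ and $b$.
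\end{lemma}

We refer to this operation as \emph{moving $v$}. Moving $u$ is defined symmetrically.

\begin{proof}
Both $A$ and $B$ have at least two elements. For any $d$ in the interior of $\cone(B)$, the set $B\cup\{-d\}$ positively spans the plane, so $v$ is surrounded. If $y$ is a corner, then so is $u$. If $y$ is surrounded, there are positive coefficients with $\sum_{a\in A}\lambda_aa+\sum_{b\in B}\lambda'_bb=0$. For $d=\sum_{b\in B}\lambda'_bb$, the set $A\cup\{d\}$ positively spans the plane, so $u$ is surrounded. The other vertices keep their status for small $\varepsilon$.

The edge $uv$ crosses nothing. An edge incident with neither $u$ nor $v$ crosses $ux$ or $vx$ exactly when it crossed $yx$. Finally, $vb$ lies in $y+\cone(\{d,b\})$, so it can cross $ua$ only if $a$ is between $d$ and $b$.
\end{proof}

The last operation is the reason for keeping the layouts taut.

\begin{lemma}\label{lm:addedge}
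Let $G$ be $3$-connected, and let $e=uv$ be a rich edge that has a free end and is not incident with $s$. If $G-e$ is a patch with a taut layout of cost at most $\kappa(G-e)$, then $G$ has a taut layout of cost at most $\kappa(G)$.
\end{lemma}

\begin{proof}
Add $e$ to the layout, which stays taut. Let $\ell$ be the line containing $e$, let $F$ be the set of edges crossing $e$, and let $H=G-u-v$. Then $F\subseteq E(H)$.

We claim that $H-F$ is connected. The fixed vertices of $H$ are connected to each other by edges that are not drawn. No free vertex of $H$ is on $\ell$. If such a vertex is surrounded, then one of its edges leads strictly away from $\ell$, and this edge belongs to $H-F$. Following such edges, we reach a terminal or a corner. A corner $r\notin\{u,v\}$ is joined to $s$ in $H-F$, since $e$ lies on one side of the line containing the ray $rs$. This proves the claim.

It follows that $|F|\le\mu(H)$, and that every edge of $F$ is on a cycle of $H$. Let $K$ range over the subdivisions of $K_{3,3}$ that contain $e$. As $e$ is rich, there are at least $|F|$ of them and they cover $F$. Since all weights are at least $1$,
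\[
\kappa(G)-\kappa(G-e)=\sum_Kw(K)\ge w(e)\sum_K\Bigl(1+\sum_{f\in F\cap E(K)}(w(f)-1)\Bigr)\ge w(e)\sum_{f\in F}w(f).
\]
The right-hand side is the increase in cost.
\end{proof}

\section{Structure in a minimal counterexample}\label{sec:structure}

In this section $G$, with some admissible terminal vectors, is a counterexample to Theorem~\ref{th:patch}. We choose it with $|Y|$ minimum and, subject to this, with as few edges as possible. A layout with one free vertex is taut and has no crossing, so $|Y|\ge2$.

\begin{definition}
A \emph{lobe} is a connected set $Z\subsetneq Y$ with $|Z|\ge2$, $|N(Z)|=3$ and $Z\cup N(Z)\ne V(G)$. For type $2$ we also require that $s$ has a neighbor in $Y\setminus Z$.
\end{definition}

\begin{lemma}\label{lm:nolobe}
$G$ has no lobe.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal lobe, and let $y$ be the contracted vertex of $G/Z$. By minimality and Lemmas~\ref{lm:patch}\ref{p:sum} and~\ref{lm:insert}, a taut layout of $G/Z$ of cost at most $\kappa(G/Z)$ would give a contradiction. As $y$ has degree $3$, we have $G/Z\ne K_5$. So $G/Z$ is not a patch.

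\smallskip
\emph{Case 1: $G$ has type $3$.}

Some nonempty $Z'\subseteq Y\setminus Z$ has at most two neighbors in $G/Z$. Thus $Z'$ meets $N(Z)$ and has at most one neighbor outside $Z$. Since $Z\cup Z'$ has at least three neighbors, $Z'$ meets $N(Z)$ in a single vertex $a$, and has a neighbor $x\notin Z\cup N(Z)$. All neighbors of $Z'-a$ are in $\{a,x\}$, so $Z'=\{a\}$. By the maximality of $Z$, we have $Z+a=Y$. Therefore $S=\{x,b,c\}$, $N(Z)=\{a,b,c\}$, and $x$ is the only neighbor of $a$ outside $Z$.

Suppose that $x=s$ and the terminal vectors do not positively span the plane. Put $a$ at the origin and $y$ at $\vec b+\vec c$. This is a taut layout of $G/Z$ without crossings, a contradiction.

In all other cases, give the terminal $a$ of $G_Z$ the vector $\vec x$. By minimality, $G_Z$ has a taut layout of cost at most $\kappa(G_Z)\le\kappa(G)$, where the distinguished terminal is $s$ if $x\ne s$. Since $a$ has at least two neighbors in $Z$, Lemma~\ref{lm:slide} turns this into a taut layout of $G$ of the same cost, a contradiction.

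\smallskip
\emph{Case 2: $G$ has type $2$, and $V(G)\setminus(Z\cup N(Z))$ is a single vertex $x$.}

Here $N(x)=N(Z)$. Choose a neighbor $r\in Y\setminus Z$ of $s$, taking $r=x$ if $x$ is free. Then $x\in\{r,s,t\}$, and the fourth vertex $c$ outside $Z$ is in $N(Z)$. The set $Z'=Z+c=Y-r$ is connected and $N(Z')=\{r,s,t\}$. In $G_{Z'}$ the vertex $x$ has degree $2$, and contracting its edge to the added vertex gives a subgraph of $G^w$. Hence $\kappa(G_{Z'})\le\kappa(G)$. Putting $r$ at the origin and the contracted vertex at $\vec s+\vec t$ gives a taut layout of $G/Z'$ without crossings. Lemma~\ref{lm:insert} now gives a contradiction.

\smallskip
\emph{Case 3: $G$ has type $2$, and $O=V(G)\setminus(Z\cup N(Z))$ has at least two vertices.}

We use the following observation. If a connected set $W$ has exactly three neighbors, and each of them has at least two neighbors outside $W$, then $G/W$ is $3$-connected. Indeed, otherwise $G-W-C$ is disconnected for some $C$ with $|C|\le1$. All its components meet $N(W)$, so one of them meets $N(W)$ in a single vertex $a$. As $C+a$ is not a cut of $G$, this component is $\{a\}$, and $a$ has at most one neighbor outside $W$.

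Since $G/Z$ is not a patch, some $a\in N(Z)$ has only one neighbor $x$ outside $Z$. By Lemma~\ref{lm:patch}\ref{p:full}, $x\in O$. The definition of a lobe gives $a\ne s$. If $a$ is free, then $Z+a$ is a larger lobe. (If $s$ is adjacent to $a$, then $s=x$ has no neighbor in $Z$, so it has a second neighbor in $Y\setminus Z$.) Hence $a=t$ and $x=s$.

The observation applies to $Z+t$. So $G'=G/(Z+t)$ is a patch of type $2$, whose second terminal is the contracted vertex. This terminal has exactly two free neighbors, and in particular $G'\ne K_5$. By minimality and Lemma~\ref{lm:lift}, $G'$ has a taut layout of cost at most $\kappa(G')\le\kappa(G/Z)$. Lemma~\ref{lm:slide} turns it into a taut layout of $G/Z$ of the same cost, a contradiction.
\end{proof}

\begin{lemma}\label{lm:nonplanar}
$G$ is not planar.
\end{lemma}

\begin{proof}
Suppose that it is; we find a taut layout without crossings. If $G$ has type $2$, let $r,s,t$ be consecutive on a facial cycle. Add the edge $rt$ if it is missing, so that $rst$ is a facial triangle. Then \ref{f:tutte} and Lemma~\ref{lm:proj}\ref{pr:tolayout} give the layout.

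Let $G$ have type $3$. Choose an edge $uv$ with free ends, with $v$ of degree $3$ if some free vertex has degree $3$. Then $G/uv$ is a patch. Otherwise, by Lemmas~\ref{lm:patch}\ref{p:contract} and~\ref{lm:nolobe}, some free vertex $v'$ of degree $3$ is adjacent to both $u$ and $v$. But then $v$ has degree $3$ as well, and $\{v,v'\}$ is a lobe. By minimality, $G/uv$ has a taut layout without crossings. Let $y,A,B$ be as in Lemma~\ref{lm:split}.

Let $G^\triangle$ be the planar graph obtained from $G-z$ by adding a triangle on $S$. Since $G/uv$ is a patch, $G^\triangle/uv$ is $3$-connected. Our layout gives a plane embedding of it: cut the rays at a large circle, join parallel rays outside the circle, and add the triangle. By \ref{f:whitney}, the cyclic order at $y$ agrees, up to reversal, with the one obtained by contracting $uv$ in an embedding of $G^\triangle$. In the latter the edges from $u$ are consecutive, as are the edges from $v$, and by $3$-connectivity any two parallel edges are next to each other. So the plane can be divided at $y$ into two closed sectors, one containing $A$ and the other containing $B$.

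One of the sectors has angle at most $\pi$. We may therefore assume that $B$ lies in an open half-plane and that no element of $A$ is in the interior of $\cone(B)$. If $y$ is surrounded or $s\in A$, move $v$. Otherwise $y$ is a corner and $s\in B$. Then $s$ comes first in the angular order of the neighbors of $y$, so no element of $B$ is in the interior of $\cone(A)$, and we move $u$. By Lemma~\ref{lm:split}, no crossing arises in either case.
\end{proof}

\begin{lemma}\label{lm:nocubic}
Every free vertex of $G$ has degree at least $4$.
\end{lemma}

\begin{proof}
Suppose that some free vertex has degree $3$. Being non-planar, $G$ then has at least six vertices.

\smallskip
\emph{Step 1.} We find a free vertex $v$ of degree $3$ and a subdivided $K_{3,3}$, say $X$, with the following properties. The vertex $v$ is main. If $T$ is the class not containing $v$, then the claw $W$ of $v$ is a component of $G-T$, and every component of $G-T$ is adjacent to all of $T$. Moreover, one of the following holds.
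\begin{enumerate}[label={\upshape (\Alph*)}]
\item\label{c:A} $W=\{v\}$.
\item\label{c:B} $W=\{v,a\}$, $T=\{p,x_1,x_2\}$ and $N(v)=\{a,x_1,x_2\}$, where $x_1,x_2$ are free and not adjacent to $p$. For type $2$ we have $p=s$ and $a=t$. For type $3$ we have $p=z$, and $a$ is a terminal.
\end{enumerate}

If two free vertices of degree $3$ have the same set $T$ of neighbors, then $G-T$ has at least three components, and Lemma~\ref{lm:patch}\ref{p:full} gives \ref{c:A}. Assume that there are no such twins. Then $G$ is $3$-connected. Otherwise $G$ has type $3$, and by Lemma~\ref{lm:patch}\ref{p:conn} some terminal has only one free neighbor $y$. The components of $G[Y-y]$ all have the same three neighbors, so there is just one, and it is a single vertex. But then $G$ has six vertices, one of degree $2$ and one of degree $3$, so it is planar.

Let $v$ be a free vertex of degree $3$. By \ref{f:hall} and Lemma~\ref{lm:paths}\ref{s:main}, we can choose $X$ with $v$ as a main vertex, and we make the claw of $v$ as small as possible. All edges at $v$ are in $X$, so by Lemma~\ref{lm:shift} no $X$-path joins this claw to another claw of the same class. Hence the component $W$ of $G-T$ containing $v$ contains neither of these two other claws. If one of the components containing the three claws is a single free vertex, we have \ref{c:A} for that vertex. Assume that none is. None of them is a lobe either.

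For type $3$, such a component cannot be $Y$, since the other two claws would then lie in $\{z\}$. So each of them contains a fixed vertex, which forces $z\in T$. The three neighbors of $z$ lie in different claws. Hence $W$ contains exactly one terminal $a$, this terminal is in the claw of $v$, and $T-z$ consists of free vertices.

For type $2$, at most one component of $G-T$ contains a fixed vertex. So one of our components, say $Z$, is contained in $Y$. As it is not a lobe, it contains all free neighbors of $s$, and thus $s\in T$. Now $s$ has a neighbor in each of the three claws, and at least two of these neighbors are in $Z$. Hence $W\ne Z$, the only neighbor of $s$ in $W$ is $a=t$, and $t$ is in the claw of $v$. The two vertices of $T-s$ are free and not adjacent to $s$.

In both types, each component of $G[W-a]$ consists of free vertices and has the neighbors $a,x_1,x_2$. There are no lobes and no twins, so $W-a=\{v\}$ and \ref{c:B} holds.

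\smallskip
\emph{Step 2.} We choose a free neighbor $u\in T$ of $v$ such that $G/uv$ is a patch. In \ref{c:A}, let $u$ be any free neighbor of $v$. In \ref{c:B}, let $u=x_1$, where for type $2$ the names are chosen so that $t$ is adjacent to $x_2$. This is possible because $t$ has degree at least $3$. Put $A=N(u)-v$ and $B=N(v)-u=\{b,b'\}$.

Suppose that $G/uv$ is not a patch. By Lemma~\ref{lm:patch}\ref{p:contract}, some set of free vertices has neighborhood $\{u,v,x\}$. The graph $G-\{u,v,x\}$ also contains a fixed vertex, so it has at least two components. All are adjacent to $v$, so $b$ and $b'$ lie in different components. In \ref{c:A} this is impossible, since $X-u-v$ contains two internally disjoint $b$-$b'$ paths. In \ref{c:B} we have $B=\{a,x_2\}$. For type $2$ these vertices are adjacent. For type $3$ we have $x\ne z$, the vertex $a$ is adjacent to $z$, and $X-u-v$ contains two internally disjoint $z$-$x_2$ paths. So $G/uv$ is a patch.

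\smallskip
\emph{Step 3.} Suppose that $G/uv=K_5$. Then $G$ has two further vertices $p_1,p_2$, both adjacent to $u$, and $b,b',p_1,p_2$ span a $K_4$ that contains the edge $st$. If $st=bb'$, then $\{p_1,p_2\}$ is a lobe. So we may assume that $st$ is an edge of the triangle $p_1p_2b$. Use the left drawing in Figure~\ref{fig:small}. Its only crossing is between $up_2$ and $b'p_1$, and both edges are in the $K_{3,3}$ with class $\{u,b,b'\}$. Lemma~\ref{lm:proj}\ref{pr:tolayout} gives a contradiction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.4]
\node[vertexc] (p1) at (-6,0) {$p_1$};
\node[vertexc] (p2) at (6,0) {$p_2$};
\node[vertexc] (b) at (0,12) {$b$};
\node[vertexc] (u) at (-2,3) {$u$};
\node[vertexc] (c) at (2,3) {$b'$};
\node[vertexc] (v) at (0,6) {$v$};
\draw (p1)--(p2)--(b)--(p1)--(u)--(p2)--(c)--(p1);
\draw (u)--(v)--(c)--(b)--(v);
\draw[dashed] (b)--(u)--(c);
\end{tikzpicture}
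\qquad\qquad
\begin{tikzpicture}[scale=.4]
\node[vertexc] (s) at (-6,0) {$h_1$};
\node[vertexc] (h) at (6,0) {$h_2$};
\node[vertexc] (v1) at (0,12) {$v_1$};
\node[vertexc] (v2) at (1,8) {$v_2$};
\node[vertexc] (v3) at (1,5) {$v_3$};
\node[vertexc] (v4) at (0,2) {$v_4$};
\draw (s)--(h);
\draw (v1)--(v2)--(v3)--(v4)--(v1);
\foreach \i in {1,2,3,4} {\draw (s)--(v\i)--(h);}
\end{tikzpicture}
\caption{\small Two small cases. The outer vertices are at $(-6,0)$, $(6,0)$ and $(0,12)$. On the left, $u=(-2,3)$, $b'=(2,3)$, $v=(0,6)$, and the dashed edges may be absent. On the right, $v_2=(1,8)$, $v_3=(1,5)$, $v_4=(0,2)$. Every inner vertex is surrounded by its solid edges.}
\label{fig:small}
\end{figure}

\smallskip
\emph{Step 4.} We count subdivisions that are lost in the contraction. The set $A^*=A\setminus B$ consists of the neighbors of $u$ outside $W\cup T$. Partition $V(G)\setminus(W\cup T)$ into at least two connected parts, each adjacent to all of $T$. If $G-W-T$ is disconnected, its components will do. Otherwise, extend the other two claws one vertex at a time. Every part meets $A^*$.

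Let $x,x'\in A^*$ be in different parts. The part of $x$ contains a tree that, together with $ux$ and one edge to each vertex of $T-u$, forms a subdivided $K_{1,3}$ with leaves $T$. The same holds for $x'$. Adding the three edge-paths of $X$ at $v$, we get a subdivided $K_{3,3}$, denoted by $K_{xx'}$. It contains all three edges at $v$, and its edges at $u$ are $uv,ux,ux'$. It is not $\{u,v\}$-thin.

These pairs $xx'$ are the edges of a connected graph on $A^*$. Given $x_0\in A^*$, take a spanning tree of this graph rooted at $x_0$, and assign to each $x\ne x_0$ the subdivision $K_{xx'}$, where $x'$ is the parent of $x$. These subdivisions are distinct, so Lemma~\ref{lm:lift} gives
\begin{equation}\label{eq:gain}
\kappa(G)\ge\kappa(G/uv)+w(vb)w(vb')\sum_{x\in A^*-x_0}w(ux)\qquad\text{for every }x_0\in A^*.
\end{equation}

\smallskip
\emph{Step 5.} By minimality, $G/uv$ has a taut layout of cost at most $\kappa(G/uv)$; let $y$ be the contracted vertex. We apply Lemma~\ref{lm:split} so that, for some $x_0\in A^*$, all new crossings are on the edges $ux$ with $x\in A^*-x_0$, at most one on each. By \eqref{eq:gain}, this is a contradiction.

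Suppose first that some $x_0\in A$ lies outside $\cone(B)$, and that $y$ is surrounded or $s\in A$. Move $v$. An element of $A$ is between $d$ and at most one of $b,b'$. It can be so only if it is in the interior of $\cone(B)$, which excludes $b$, $b'$ and $x_0$.

If $y$ is surrounded, such an $x_0$ always exists. So in the remaining case $y$ is a corner, and $s\notin A$ or $A\subseteq\cone(B)$. Since $s$ is first in the angular order at $y$, both possibilities imply $s\in B$, say $s=b$. Take any $x_0\in A^*$, and move $u$ with $d\in\cone(A)$ close to $x_0$. A new crossing of $ux$ with $vb$ or $vb'$ requires $b$ or $b'$, respectively, to be between $d$ and $x$. This never holds for $b=s$. If $A\subseteq\cone(B)$, it never holds for $b'$ either. If $s\notin A$, then $A\subseteq A^*+b'$, and it does not hold for $b'$ when $x\in\{b',x_0\}$.
\end{proof}

\begin{lemma}\label{lm:nearly}
$G$ is nearly $4$-connected. Moreover:
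\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{n:two} If $G$ has type $2$, then it has no $3$-cut other than possibly $N(t)$. If $N(t)$ is a $3$-cut, then $G$ has at least seven vertices.
\item\label{n:three} If $G$ has type $3$, then it has at least seven vertices, every nonempty proper subset of $Y$ has at least four neighbors, and every terminal has at least two free neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ have type $2$, and let $T$ be a $3$-cut. Some component $Z$ of $G-T$ is contained in $Y$. It is neither a single vertex nor a lobe, so it contains all free neighbors of $s$. Thus every $3$-cut contains $s$. Every other component is adjacent to $s$, so there is just one, say $W$, and $t\in W$. If $W\ne\{t\}$, then $(T-s)+t$ is a $3$-cut avoiding $s$. So $W=\{t\}$ and $T=N(t)$. As $s$ has no neighbor in $T$, the cut spans at most one edge. If $|Z|=2$, then $N(s)$ is a $3$-cut avoiding $s$. Hence $G$ has at least seven vertices.

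Let $G$ have type $3$, and suppose first that $Y=\{u,v\}$. Both free vertices are adjacent to all terminals, so the six rays lie in a common $K_{3,3}$. Name the terminals so that $\vec c$ is outside the cone spanned by $\vec a$ and $\vec b$. Put $u$ at the origin and $v$ inside this cone. The layout is taut. The rays $va$ and $vb$ stay inside the cone and cross nothing, and $vc$ crosses at most one of $ua$ and $ub$. So the cost is at most $\kappa(G)$, a contradiction. Hence $|Y|\ge3$.

If a nonempty proper subset of $Y$ had only three neighbors, then each of its components would be a lobe or a vertex of degree $3$. If a terminal had only one free neighbor $y$, then $Y-y$ would be such a subset. This proves \ref{n:three}, and $G$ is $3$-connected by Lemma~\ref{lm:patch}\ref{p:conn}.

The $3$-cut $S$ has the required form. Let $T\ne S$ be another one. Every component of $G-T$ contains a fixed vertex, so $z\in T$, and some component contains exactly one terminal $a$. The set of free vertices of such a component has all its neighbors in $(T-z)+a$. It is not $Y$, since there is another component, so it is empty. Thus the component is $\{a\}$, and $T=N(a)$ consists of $z$ and two free vertices, so it spans at most one edge. If there were two such components, then $Y\setminus T$ would have at most three neighbors. Hence $G-T$ has exactly two components.
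\end{proof}

\section{Proof of the main Theorems}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{th:patch}]
Let $G$ be a minimal counterexample, as in Section~\ref{sec:structure}. Call an edge \emph{removable} if it is not incident with $s$, and
\begin{itemize}
\item for type $2$, both its ends have degree at least $4$;
\item for type $3$, it is not incident with $z$ and is not a cut edge of $G[Y]$.
\end{itemize}
A removable edge $e=uv$ has a free end, and $G-e$ is a patch. For type $3$ this follows from Lemma~\ref{lm:nearly}\ref{n:three}. For type $2$, suppose that a set $C$ of at most two vertices disconnects $G-e$. Then $u$ and $v$ are in different components, each with at least two vertices. So $C+u$ and $C+v$ are different $3$-cuts of $G$, contrary to Lemma~\ref{lm:nearly}\ref{n:two}. By minimality and Lemma~\ref{lm:addedge}, it suffices to find a rich removable edge.

\smallskip
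\emph{Case 1: $G$ has type $3$ and $G[Y]$ has a cut edge.}

Choose a cut edge, with sides $Y_1$ and $Y_2$, so that $Y_1$ is minimal. Then $G[Y_1]$ contains no cut edge of $G[Y]$. Both sides have at least four neighbors, so both are adjacent to all terminals. Hence there is a subdivided $K_{3,3}$ with class $S$, in which the claws of the other class lie in $\{z\}$, $Y_1$ and $Y_2$. Let $R$ be an edge-path from the main vertex in $Y_1$ to a terminal other than $s$. All edges of $R$ are removable. The cycle opposite to $R$ passes through $z$ and two terminals, so it has no chord if its length is $4$. By Lemmas~\ref{lm:paths}\ref{s:short} and~\ref{lm:rich}, some edge of $R$ is rich.

\smallskip
\emph{Case 2: $G$ has at least seven vertices, and Case 1 does not hold.}

Let $p=z$ for type $3$. For type $2$, let $p=t$ if $t$ has degree $3$, and $p=s$ otherwise. Every edge avoiding $s$ and $p$ is removable. By Lemma~\ref{lm:long}, there is a subdivided $K_{3,3}$, say $X$, with an edge-path $R'$ of length at least $2$. Two vertices can meet all four edge-paths disjoint from $R'$ only if they are cooperative. The vertices $s$ and $p$ are not: if $p\ne s$ and $p$ is main, then all three edges at $p$, including $ps$, are in $X$. So some edge-path $R$ disjoint from $R'$ avoids $s$ and $p$. The cycle opposite to $R$ contains $R'$, and so has length at least $5$. By Lemmas~\ref{lm:paths}\ref{s:short} and~\ref{lm:rich}, some edge of $R$ is rich.

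\smallskip
\emph{Case 3: $G$ has at most six vertices.}

By Lemma~\ref{lm:nearly}, $G$ has type $2$ and has no $3$-cut. Since it is non-planar and not $K_5$, it is obtained from $K_6$ by deleting a matching of at most two edges.

If at most one edge is missing, choose vertices $x\ne s$ and $y$ such that all pairs other than $xy$ are edges, and choose $u\notin\{x,y,s\}$. The edge $xu$ is removable, and $G-x-u=K_4$ has $\mu=3$. The three copies of $K_{3,3}$ with a class $\{x,y,q\}$, $q\ne u$, contain $xu$ and cover this $K_4$. So $xu$ is rich.

If two edges are missing, then $G$ consists of a cycle $v_1v_2v_3v_4$ and two adjacent vertices $h_1,h_2$ joined to all of it. Let $K$ and $K'$ be the copies of $K_{3,3}$ with a class $\{h_1,v_1,v_3\}$ and $\{h_1,v_2,v_4\}$, respectively. Both contain $h_1h_2$ and the cycle. So if $s\notin\{h_1,h_2\}$, then $h_1h_2$ is rich and removable. Otherwise we may assume that $s=h_1$ and $t\in\{h_2,v_1\}$, and we use the right drawing in Figure~\ref{fig:small}. Its crossing pairs are $\{v_1v_4,h_1v_2\}$, which lies in $K$, and $\{v_1v_4,h_1v_3\}$, which lies in $K'$. By Lemma~\ref{lm:proj}\ref{pr:tolayout}, $G$ is not a counterexample.
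\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Give every edge weight $1$, choose any edge as $st$, and apply Theorem~\ref{th:patch} and Lemma~\ref{lm:proj}\ref{pr:todrawing}.
\end{proof}

It remains to deal with cuts of size at most $2$.

\begin{lemma}\label{lm:two}
Let $G$ be a $2$-connected weighted graph with an edge $st$. Then $G$ has a straight line drawing of cost at most $k(G)$ in which all vertices other than $s$ and $t$ are in the interior of a triangle with side $st$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. For $K_5$, a triangle with two points inside gives one crossing, whose cost is at most $w(K_5)=k(K_5)$. For a triangle and for the other $3$-connected graphs, apply Theorem~\ref{th:patch} and Lemma~\ref{lm:proj}\ref{pr:todrawing}.

Otherwise let $\{x,y\}$ be a $2$-cut, and let $Z$ be a component of $G-x-y$ containing neither $s$ nor $t$. Let $\omega$ be the total weight of the edges between $y$ and $Z$. Obtain $G_1$ from $G-Z$ by increasing the weight of $xy$ by $\omega$, where a missing edge has weight $0$. Let $G_2$ consist of the edges with an end in $Z$ and an edge $xy$ of weight $1$. Both graphs are $2$-connected and have fewer vertices than $G$.

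We claim that $k(G_1)+k(G_2)\le k(G)$. Each of the $\omega$ edges of $G^w$ between $y$ and $Z$ is the last edge of an $x$-$y$ path through $Z$. Substituting these paths for the $\omega$ new copies of $xy$ maps the cross-inducing subgraphs of $G_1^w$ injectively to those of $G^w$. For $G_2^w$, substitute for $xy$ a fixed path through another component of $G-x-y$. In a subgraph of the first kind, the edges with an end in $Z$, if any, form an $x$-$y$ path. This never happens in a subgraph of the second kind, which proves the claim.

By induction, draw $G_1$ with root edge $st$ and $G_2$ with root edge $xy$. By an affine map, put the drawing of $G_2$ into a very thin triangle $xyq$ along the segment $xy$ of $G_1$, within the triangle containing $G_1$. Then apply to $G_2$ the projective map $(\alpha:\beta:\gamma)\mapsto(\alpha:\varepsilon\beta:\varepsilon\gamma)$, in barycentric coordinates with respect to $x,y,q$. It preserves the triangle and the crossings of $G_2$, and for small $\varepsilon$ it moves $Z$ close to $x$. Now an edge between $Z$ and $y$ crosses exactly those edges of $G_1$ that cross $xy$, and the other edges with an end in $Z$ cross no edge of $G_1$. We obtain a drawing of $G$ whose cost is the sum of the two costs, hence at most $k(G)$.
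\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $G$ is simple, and give every edge weight $1$. Every cross-inducing subgraph lies in exactly one block. Order the blocks so that each meets the union of the earlier ones in at most one vertex, and draw them in this order. A block that meets no earlier one is drawn far from the rest. Suppose that a $2$-connected block meets the earlier ones in $s$. Lemma~\ref{lm:two} draws it in a triangle with vertex $s$, and an affine map moves this triangle to a small thin one that meets the earlier drawing only at $s$. Blocks that are single edges are added in the same way. Different blocks do not cross, so after a small perturbation into general position we have a straight line drawing with at most $k$ crossings.

If $G$ has parallel edges, subdivide every edge once. This gives a simple graph with the same crossing number and the same number of cross-inducing subgraphs, so $\Cr(G)\le k$. Finally, $k$ disjoint copies of $K_5$ have exactly $k$ cross-inducing subgraphs and need $k$ crossings. Therefore $f(k)=\bar f(k)=k$.
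\end{proof}

\end{document}
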